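\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Exponentially long storage of multiphoton states in 1D ordered atomic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subwavelength atomic chains can store light in subradiant states, which light shifts connect to superradiant ones. Beyond the linear regime the stored excitations collide and radiate, and their lifetime grows only as a power of the atom number $N$. In this work, we show that a static and bounded superlattice of light shifts removes this limit. Any state of up to $n$ excitations in a fixed number of superradiant modes can be stored and recovered on demand. For fixed $n$ and any fixed fidelity, the storage time is exponential in $N$. For a mode matched to the superlattice, the error after a time $T$ is at most of order $n^2\ln(N\Gamma_0T)/N$, with $\Gamma_0$ the single-atom decay rate. We also prove that no mode and no time-dependent light shifts give a worst-case error below order $\min(1,n^2/N)$ for $n\ge2$, or a lifetime beyond exponential. The capacity of the most superradiant mode is $N^{1/2+o(1)}$ photons. All bounds are derived analytically for the full dipole-dipole master equation.
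\end{abstract}

\maketitle

\section{Introduction}

A quantum memory must couple strongly to light when it is written or read, and weakly in between. Ordered arrays with subwavelength spacing offer both behaviors, through their superradiant and subradiant modes~\cite{asenjo}. Many-body subradiance~\cite{douglas} and coherent spin waves outside the light cone~\cite{adler} have now been observed in such arrays. A position varying detuning (PVD) can switch a single excitation between the two kinds of modes~\cite{ballantine,rubies22}.

Fayard \emph{et al.}~\cite{fayard} extended this control beyond the linear regime in a $1$D chain. In their simulations, a coherent pulse puts about $70\%$ of the doubly-excited population in the most superradiant doubly-excited state. A staggered PVD transfers this state to the most subradiant one, whose lifetime scales as $N^3$. Such power laws are characteristic of the fermionized subradiant states of a chain~\cite{asenjo,zhang}, and a highly excited chain loses its population algebraically in time~\cite{henriet,poddubny}. The excitations radiate at the ends of the chain and when they collide.

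Longer lifetimes are known in other settings. A single excitation can be exponentially long lived in a ring or near a defect~\cite{asenjo}, and can be trapped inside a chain~\cite{cech}. Makarov and Yudson used local detunings to turn a very dark singly-excited state into an eigenstate~\cite{makarov}. Waveguides, which have at most two decay channels, support multiply excited dark states at special spacings~\cite{holzinger}. The work closest to ours is that of Rubies-Bigorda \emph{et al.}~\cite{rubies26}. They split a small array in a half-waveguide into subsystems holding one dark excitation each, and detune the subsystems from one another. The remaining decay rate falls as the inverse square of this offset.

We borrow the ideas of stabilizing detunings and of one excitation per subsystem from Refs.~\cite{makarov,rubies26}. We apply them to the free-space chain of Ref.~\cite{fayard}, where there is a continuum of decay channels and where the input excitations all occupy the same extended modes. We prove that:
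(i) bounded detunings freeze a whole many-body subspace, with an exponentially small error;
(ii) this subspace contains, up to a small error, every few-photon state of the most superradiant modes, so that the state itself is stored for a time $e^{cN}$;
(iii) the photon number can be as large as $N^{1/2-o(1)}$ for times longer than any power of $N$;
and (iv) no PVD protocol can improve on the exponential scaling or on the exponent $1/2$.

\section{Description of the system}

We consider $N\ge2$ atoms at positions $(0,0,ma)$, $m=1,\dots,N$. Their $\ket g$--$\ket e$ transition has wavelength $\lambda_{eg}$ and decay rate $\Gamma_0$, and is polarized along the chain. We set
\begin{equation}
\theta=2\pi a/\lambda_{eg},\qquad b=\pi-\theta ,
\end{equation}
and allow any spacing $a<\lambda_{eg}/2$, so that $b>0$. As in Ref.~\cite{fayard}, an auxiliary transition provides a real light shift $V_m(t)$ on each atom. These shifts are the only control used after the chain has been excited.

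The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $\theta$ and, where these appear, on the fixed parameters $Q$ and $\gamma$ introduced below.

\section{Theoretical model}

With $\sigma_m=\ket{g_m}\bra{e_m}$ and $\hat n_m=\sigma_m^\dagger\sigma_m$, the master equation is~\cite{asenjo,fayard}
\begin{equation}
\dot\varrho=-i(\cH\varrho-\varrho\cH^\dagger)+\sum_{m,l}\Gamma_{ml}\,\sigma_l\varrho\,\sigma_m^\dagger,
\qquad
\cH=\sum_{m,l}H_{ml}\sigma_m^\dagger\sigma_l+\sum_mV_m(t)\hat n_m .
\label{eq:me}
\end{equation}
Here $\Gamma_{ml}=-2\,\mathrm{Im}H_{ml}$ and $H_{ml}=h(|m-l|)$, with
\begin{equation}
h(0)=-\frac{i\Gamma_0}{2},\qquad h(r)=-\frac{3\Gamma_0}{2}\,\frac{(1-i\theta r)e^{i\theta r}}{(\theta r)^3}.
\end{equation}
The sum $K=\sum_{r\in\mathbb Z}|h(|r|)|\le C\Gamma_0$ is finite. Let $\cH_b$ be the same Hamiltonian for bosons, and let $P$ project out multiply occupied sites. Then $\cH=P\cH_bP$. In particular, the dipole-dipole term has norm at most $nK$ on states with at most $n$ excitations.

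\subsection{Fidelity of the memory.}

The no-jump propagator $U$, generated by $\cH$, is a contraction because the matrix $\Gamma$ is positive. Duhamel's formula then gives, for any trial state $\Phi(t)$,
\begin{equation}
\|U(t)\Phi(0)-\Phi(t)\|\le\int_0^t\|(i\partial_{t'}-\cH)\Phi(t')\|\,dt' .
\label{eq:duhamel}
\end{equation}
For a normalized input $\Psi$, the final density matrix is $U\ket\Psi\bra\Psi U^\dagger$ plus positive terms. The unconditional fidelity $F=\bra\Psi\varrho\ket\Psi$ therefore obeys
\begin{equation}
1-F\le2I(\Psi),\qquad I(\Psi)=\mathrm{Re}\,\bra\Psi(1-U)\ket\Psi .
\label{eq:fid}
\end{equation}

\section{Description of the protocol}

\subsection{Exciting the superradiant modes.}

A mode is a unit vector $u\in\mathbb C^N$, with creation operator $S_u^\dagger=\sum_mu_m\sigma_m^\dagger$. For a space of modes $\cU$, let $\cS_n(\cU)$ be the span of the states
\[
S_{u^{(1)}}^\dagger\cdots S_{u^{(k)}}^\dagger\ket g,\qquad 0\le k\le n,\quad u^{(i)}\in\cU .
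\]
The input is any state of $\cS_n(\cU)$, and need not be known. Examples are the normalized Fock states $\ket{k,u}\propto(S_u^\dagger)^k\ket g$ and their superpositions.

A short coherent pulse with Rabi angles $\arctan(\alpha u_m)\simeq\alpha u_m$ creates the product state proportional to $e^{i\alpha S_u^\dagger}\ket g$. Its weight above $n$ excitations is at most $\alpha^{2n+2}/(n+1)!$, so it is covered up to this weight.

Our main example is the space $\cU_Q$ spanned by $\sin[\pi\xi m/(N+1)]$, $\xi=1,\dots,Q$, with $Q$ fixed. These are the $Q$ most superradiant spin waves, and $Q=1$ corresponds to the mode excited in Ref.~\cite{fayard}.

\subsection{Transfer to the subradiant sector.}

We apply the staggered pattern $V_m=-(-1)^m\Delta$ for a time $\pi/(2\Delta)$~\cite{rubies22,fayard}. Without dipole-dipole coupling, this pulse is the unitary $\prod_m[i(-1)^m]^{\hat n_m}$, for every excitation number. The opposite pulse, applied at the end, undoes it. By Eq.~(\ref{eq:duhamel}), the coupling changes each pulse by at most $Cn\Gamma_0/\Delta$ in norm. We include this error in the final bounds and otherwise treat the pulses as instantaneous.

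Between the two pulses we work in the \emph{staggered frame}. There the state is the unchanged input, and $H_{ml}$ is replaced by $\tilde H_{ml}=(-1)^{m-l}H_{ml}$. In the infinite chain, $\tilde H$ multiplies $e^{iqm}$ by a function $E(q)$, which is real for $|q|\le b$ (Appendix~\ref{app:disp}).

\subsection{Storage.}

We now leave a static PVD on during the storage. Choose integers $R,W\ge1$ and divide the chain into $M=\lfloor N/L\rfloor$ cells of $L=W+2R$ sites. Cell $j$ consists of a central plateau $\mathcal W_j$ of $W$ sites and a margin of $R$ sites on each side. Define
\begin{equation}
g(x)=e^{-x^2/2\ell^2},\qquad \ell^2=R/b,\qquad \eta=g(R)=e^{-\ell^2b^2/2}=e^{-bR/2}.
\end{equation}
We have $g(x)=\int\hat g(q)e^{iqx}dq$ with $\hat g(q)=\ell\,e^{-\ell^2q^2/2}/\sqrt{2\pi}$. The width $\ell$ is chosen so that the Gaussian falls by the same factor $\eta$ across the margin and at the light line $|q|=b$.

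Let $G_j(m)=\sum_{y\in\mathcal W_j}g(m-y)$. The \emph{cell mode} $f_j$ is $G_j$ restricted to cell $j$ and normalized. In cell $j$, the storage pattern is
\begin{equation}
V_m=-\frac{\sum_{y\in\mathcal W_j}J(m-y)}{G_j(m)+W\eta},
\qquad
J(x)=\int_{-b}^{b}E(q)\hat g(q)e^{iqx}dq .
\label{eq:V}
\end{equation}
It is real, and we extend it with period $L$. Let $\cC$ be the $2^M$-dimensional space in which each cell is either empty or holds one excitation in its mode $f_j$.

\medskip\noindent
\textbf{Result 1} (Appendix~\ref{app:freeze}). \emph{The pattern (\ref{eq:V}) satisfies $|V_m|\le C\Gamma_0$. In the staggered frame, every $\Phi\in\cC$ with at most $n$ excitations obeys}
\begin{equation}
\|U(t)\Phi-\Phi\|\le C\,nN\,\Gamma_0t\;e^{-bR/2}\,\|\Phi\| .
\label{eq:freeze}
\end{equation}

The couplings decay only as $1/r^2$, but the field that a cell mode sends outside its cell cancels to order $\eta$. Radiation, hopping and collisions are thus suppressed together, and the cells need no frequency offsets.

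For a storage time $T\ge1/\Gamma_0$, we set
\begin{equation}
\Lambda=\ln(N\Gamma_0T),\qquad R=\lceil6\Lambda/b\rceil .
\label{eq:R}
\end{equation}
The prefactor in Eq.~(\ref{eq:freeze}) is then at most $C/N$ for $t\le T$. With $W=1$, the chain holds an arbitrary state of order $N/\Lambda$ qubits.

An extended input fails to lie in $\cC$ for two main reasons. An excitation may sit in a margin, with probability of order $nR/L$. Two excitations may share a cell, with probability of order $n^2L/N$. Both are small when $nR\ll L\ll N/n^2$.

The first error can be removed in two ways. One is to take $W=1$ and shape the incident beam into the \emph{comb mode}
\begin{equation}
u_{\rm c}=M^{-1/2}\sum_jf_j .
\end{equation}
Its emission rate is within a fraction $C/R$ of the largest one (Appendix~\ref{app:disp}). The other is to keep the modes $\cU_Q$ and empty the margins with a time-dependent PVD, which we call a ramp.

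\subsection{Emission.}

At any chosen time $t\le T$ we switch off the storage pattern. If a ramp was used, we play it backwards. We then apply the opposite staggered pulse.

\medskip\noindent
\textbf{Result 2} (Appendices~\ref{app:static} and \ref{app:ramp}). \emph{Let $T\ge1/\Gamma_0$. The following bounds hold for every input in the stated space, with detunings that do not depend on the input.}

\emph{(a) For the comb mode, inputs in $\cS_n(\mathbb Cu_{\rm c})$ are stored by a static pattern with}
\begin{equation}
1-F\le C\,\frac{n^2\Lambda}{N}+C\,\frac{n\Gamma_0}{\Delta}.
\label{eq:comb}
\end{equation}

\emph{(b) Inputs in $\cS_n(\cU_Q)$ are stored by a static pattern with}
\begin{equation}
1-F\le C\sqrt{\frac{n^3\Lambda}{N}}+C\,\frac{n\Gamma_0}{\Delta}.
\label{eq:static}
\end{equation}

\emph{(c) Let $0<\gamma<1/2$, $n\le N^{1/2-\gamma}$ and $\Gamma_0T\le\exp(N^{\gamma/4})$. Inputs in $\cS_n(\cU_Q)$ are stored by a static pattern between two ramps, each of duration at most $CN^{\gamma/2}/\Gamma_0$, with}
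\begin{equation}
1-F\le CN^{-\gamma/6}+C\,\frac{n\Gamma_0}{\Delta}.
\label{eq:ramp}
\end{equation}

The last term in each bound is negligible for strong transfer pulses, as assumed in Ref.~\cite{fayard}. For an error $\varepsilon$ and large $N$, the storage time then reaches
\[
\Gamma_0T=N^{-1}e^{c\varepsilon N/n^2}\ \ \text{in case (a)},\qquad
\Gamma_0T=N^{-1}e^{c\varepsilon^2N/n^3}\ \ \text{in case (b)}.
\]
For two excitations, one additional static pattern thus replaces the lifetime $N^3$ by $e^{cN}$. It also protects the whole doubly-excited component, and its coherence with the other manifolds, to any fixed accuracy.

After the last pulse the chain is back in its superradiant input state and emits. Fidelity cannot decrease under a quantum channel. The emitted light therefore has fidelity at least $F$ with the light that would have been emitted without storage.

\subsection{Limits of any protocol.}

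We finally allow arbitrary real detunings $V_m(t)$, however strong or fast, during a total time $T\ge1/\Gamma_0$.

\medskip\noindent
\textbf{Result 3} (Appendix~\ref{app:limit}). \emph{Let $n\ge2$, let $u$ be any mode with at least $n$ nonzero components, and let $\mu=\max_m|u_m|^2$. For every choice of $V_m(t)$:}

\emph{(a) The fidelity of $\ket{n,u}$ satisfies}
\begin{equation}
F\le Cn\mu\qquad\text{\emph{or}}\qquad 1-F\ge c\,F^{3/2}n^2\sum_m|u_m|^4\ge c\,F^{3/2}\frac{n^2}{N}.
\label{eq:lower}
\end{equation}

\emph{(b) At least one of the states $\ket{k,u}$, $2\le k\le n$, has $1-F\ge c\min(1,n^2/N)$.}

\emph{(c) Every state with a definite nonzero excitation number has $F\le\exp(-\Gamma_0Te^{-CN})$.}
\medskip

Part (b) and Eq.~(\ref{eq:comb}) determine the worst-case error $\varepsilon_*$, optimized over modes and PVD protocols, up to one logarithm:
\begin{equation}
c\min\Big(1,\frac{n^2}{N}\Big)\le\varepsilon_*\le C\,\frac{n^2}{N}\ln(N\Gamma_0T).
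\end{equation}
For the most superradiant spin wave, $\mu\le2/N$. Part (a) then gives $F\to0$ for $\sqrt N\ll n\ll N$, whereas Eq.~(\ref{eq:ramp}) gives $F\to1$ for $n\le N^{1/2-\gamma}$. Part (c) shows that the storage time cannot grow faster than exponentially with $N$.

\section{Conclusion}

We have shown that light shifts alone turn a chain of two-level transitions into a multiphoton memory with an exponentially long lifetime. The power-law decay of multiply excited states is thus not a limit of the platform. The saturation of the atoms does impose a limit, of about $\sqrt N$ photons in one mode, and the protocol attains this exponent.

The results concern the ideal model (\ref{eq:me}) at large $N$. We have not optimized the constants and make no claim for chains of a few tens of atoms. A detuning error $\delta V$ adds at most $Cn\,\delta V\,T$ to the error of the static protocols, by Eq.~(\ref{eq:duhamel}). Vacancies and atomic motion, which limit present experiments~\cite{adler}, are not included. Neither is the absorption efficiency of a traveling quantum pulse, since our input is a state of the atoms. Whether the logarithm in Eq.~(\ref{eq:comb}) is necessary remains open.

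\appendix

\section{Dispersion relation of the chain}
\label{app:disp}

The Fourier transform of $\Gamma_{ml}$ is~\cite{asenjo}
\begin{equation}
\Gamma(k)=\frac{3\pi\Gamma_0}{2\theta}\Big[1-\frac{k^2}{\theta^2}\Big]_+,\qquad|k|\le\pi ,
\label{eq:Gk}
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. Summing the series for $\tilde H$ gives
\begin{equation}
E(q)=-\frac{i\Gamma_0}{2}-\frac{3\Gamma_0}{2\theta^3}\sum_\pm\Big[\mathrm{Li}_3(e^{-i(b\pm q)})-i\theta\,\mathrm{Li}_2(e^{-i(b\pm q)})\Big].
\end{equation}
The function $E$ is even. It is real on $[-b,b]$, because $\mathrm{Im}E(q)=-\Gamma(\pi-|q|)/2$ there.

The polylogarithms $\mathrm{Li}_2$ and $\mathrm{Li}_3$ are analytic off $[1,\infty)$ and have finite continuous limits on each side of the cut. Their arguments avoid the cut for $|\mathrm{Re}\,q|<b$. Hence $E$ is analytic in the square $|\mathrm{Re}\,q|,|\mathrm{Im}\,q|<b$ and continuous on its closure. We fix $B$, with $K\le B\le C\Gamma_0$, that bounds $|E|$ on this square and on the real axis.

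Using $\mathrm{Li}_1(z)=-\ln(1-z)$ and $\mathrm{Li}_0(z)=z/(1-z)$, we also find
\begin{equation}
E''(0)=-\frac{3\Gamma_0}{\theta^3}\Big[\ln\Big(2\cos\frac\theta2\Big)+\frac\theta2\tan\frac\theta2\Big]<0 .
\label{eq:mass}
\end{equation}
The sign holds because the bracket equals $\ln2$ at $\theta=0$ and increases with $\theta$.

Finally, Eq.~(\ref{eq:Gk}) implies $\Gamma(k)\ge\Gamma(0)(1-C|e^{ik}-1|^2)$. The comb mode has $\sum_m|u_{m+1}-u_m|^2\le C/\ell^2$. Its emission rate is therefore at least $\Gamma(0)(1-C/R)$, while no mode exceeds $\Gamma(0)$.

\section{Freezing of the cell modes}
\label{app:freeze}

\emph{One Gaussian.} On the infinite lattice, $(\tilde Hg)(x)=\int_{\mathbb R}E(q)\hat g(q)e^{iqx}dq$. Since $\int_{|q|>b}\hat g\le\eta$,
\begin{equation}
|(\tilde Hg)(x)-J(x)|\le B\eta .
\label{eq:B1}
\end{equation}
The function $J$ is real and even. For $x\ge0$, we deform its contour into three sides of a rectangle of height $y=\min(x/\ell^2,b)$.

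The horizontal side contributes at most $Be^{\ell^2y^2/2-xy}$. This equals $Bg(x)$ if $x\le R$ and is at most $B\eta$ otherwise. On the vertical sides, $q=\pm b+iy'$ with $\ell^2y'\le x$, so $|e^{-\ell^2q^2/2+iqx}|\le\eta\,e^{-\ell^2y'^2/2}$. Each of them contributes at most $B\eta/2$. Thus
\begin{equation}
|J(x)|\le B\,[g(x)+2\eta].
\label{eq:B2}
\end{equation}

\emph{One cell.} Let $J_j(m)=\sum_{y\in\mathcal W_j}J(m-y)$. By Eq.~(\ref{eq:B2}), $|J_j|\le2B(G_j+W\eta)$, so $|V_m|\le2B$. Inside cell $j$,
\[
|J_j+VG_j|=\frac{|J_j|\,W\eta}{G_j+W\eta}\le2BW\eta .
\]
Outside it, $G_j\le W\eta$ and $|J_j|\le3BW\eta$. Replacing $J_j$ by $\tilde HG_j$ costs at most $BW\eta$ per site, by Eq.~(\ref{eq:B1}). Restricting $G_j$ to its cell changes $\tilde HG_j$ by at most $KW\eta$ per site.

The restricted function is supported in the chain, so the finite and infinite matrices act on it identically there. Its norm is at least $\sqrt W$, since $G_j\ge1$ on the plateau. Hence $\|(\tilde H+V)f_j\|\le5B\sqrt{NW}\eta$. Let $\Pi$ be the projector on the orthonormal modes $f_j$. Summing the squares over $j$ and using $MW\le N$ gives
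\begin{equation}
\|(\tilde H+V)\Pi\|\le5BN\eta .
\end{equation}

\emph{Many excitations.} A $k$-excitation state $\Phi\in\cC$ is a symmetric wave function with $P\Phi=\Phi$ and $\Pi_i\Phi=\Phi$ for each particle $i$. Therefore
\[
\|\cH\Phi\|=\Big\|P\sum_{i=1}^k[(\tilde H+V)\Pi]_i\,\Phi\Big\|\le5kBN\eta\,\|\Phi\| .
\]
The excitation number is conserved by $\cH$. Equation~(\ref{eq:duhamel}) with a constant trial state now gives Result~1.

\section{Fidelity with a static pattern}
\label{app:static}

\emph{Weight outside $\cC$.} Let $1_j$ project on cell $j$. Suppose that every unit vector $u\in\cU$ satisfies $\|(1-\Pi)u\|^2\le w_1$, and $\|1_ju\|^2\le w_2$ for all $j$. An input can be written $\Psi=P\varphi/\|P\varphi\|$, where $\varphi$ is a normalized state of at most $n$ bosons in $\cU$.

The projector $P_{\cC}$ on $\cC$ is a product of commuting projectors. They impose that each particle is in the range of $\Pi$, and that no pair shares a cell. In the state $\varphi$, a given particle violates its condition with probability at most $w_1$. For a pair, let $O_j$ be the compression of $1_j$ to $\cU$. Then $0\le O_j\le w_2$ and $\sum_jO_j\le1$, so $\sum_jO_j\otimes O_j\le w_2$. The union bound gives
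\begin{equation}
\|(1-P_{\cC})\varphi\|^2\le w\equiv nw_1+n^2w_2/2 .
\label{eq:w}
\end{equation}
The same bound holds for $\Psi$, since $P_{\cC}P=P_{\cC}$ and $\|P\varphi\|\le1$.

The quadratic form $I$ is nonnegative, so $I(\Psi)\le2I(P_{\cC}\Psi)+2I(\Psi-P_{\cC}\Psi)$. With the choice (\ref{eq:R}), Result~1 and Eq.~(\ref{eq:fid}) yield
\begin{equation}
1-F\le C/N+8w .
\end{equation}

\emph{Comb mode.} We may assume $L=2R+1\le N$, since Eq.~(\ref{eq:comb}) is otherwise trivial. Then $w_1=0$ and $w_2=1/M\le2L/N$, which proves Result~2(a).

\emph{Spin waves.} A unit vector of $\cU_Q$, extended by zero outside the chain, satisfies
\begin{equation}
|u_m|^2\le C/N,\qquad|u_m-u_l|\le C|m-l|N^{-3/2}.
\label{eq:smooth}
\end{equation}
Hence $w_2\le CL/N$, and $u$ is within $CL/N$ in norm of a combination of the indicator functions of the cells.

Let $\bar g=\sum_{x\in\mathbb Z}g(x)$, so that $G_j\le\bar g$. The inequality $g(R+x)\le\eta g(x)$ for $x\ge0$ gives $\sum_{\rm cell}G_j\ge W\bar g(1-\eta)$. The squared overlap of $f_j$ with the normalized indicator of its cell is then
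\[
\frac{(\sum_{\rm cell}G_j)^2}{L\sum_{\rm cell}G_j^2}\ge\frac{\sum_{\rm cell}G_j}{L\bar g}\ge1-\frac{2R}{L}-\eta .
\]
It follows that $w_1\le C(R/L+\eta+L^2/N^2)$ and $w\le C(nR/L+n^2L/N)$.

We may assume $n^3R\le N/9$, since Eq.~(\ref{eq:static}) is otherwise trivial. The choice $L=\lceil\sqrt{RN/n}\,\rceil$ then satisfies $2R<L\le N$ and proves Result~2(b).

\section{Emptying the margins}
\label{app:ramp}

We prescribe the density, solve the continuity equation for the phase, and read off the potential. This is the inverse engineering method of Ref.~\cite{masuda}, which we adapt to long-range lossy couplings and hard-core excitations. Retrieval by time reversal is standard for quantum memories~\cite{gorshkov}.

Take $W=1$, $R=\lceil N^{\gamma/3}\rceil$ and $\epsilon=(\ln N)/\ell$, and fix an integer $d>6/\gamma$. We may assume $N$ large. Then $\epsilon^d\le1/N$, $\eta\le N^{-2}$ and $nL\le\sqrt N$.

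\subsection{The density}

Extend the cell centers $x_j$ periodically to $\mathbb Z$, and set
\begin{equation}
\rho^{\rm c}(x)=A_0^2\sum_jg(x-x_j)^2,\qquad \rho=A^2=s+(1-s)\rho^{\rm c},\qquad s=e^{-t/t_0}.
\end{equation}
Here $A_0^2\le CL/\ell$ is chosen so that $\rho^{\rm c}$ has mean one on the lattice, and $t_0=L/(\epsilon\Gamma_0)$. We stop at $s=N^{-4}$, after a time $\tau=4L\ell/\Gamma_0\le CL^{3/2}/\Gamma_0$.

For $L$-periodic sequences, let $\nabla y_x=y_{x+1}-y_x$ and
\[
\|y\|_*=\sum_{k=0}^d\frac{\epsilon^{-k}}{k!}\|\nabla^ky\|_\infty .
\]
This norm is invariant under shifts and reflections. It is submultiplicative by the Leibniz rule.

For real $x$ and $k\le d+1$ we have $|\partial_x^k\rho|\le C\epsilon^k\rho$. Indeed, each Gaussian centered within $\ell\ln N$ of $x$ obeys this bound on its own. The others contribute less than any power of $1/N$, while $\rho\ge N^{-4}$. Hence $|\partial_x^k\ln\rho|\le C\epsilon^k$ for $1\le k\le d+1$. For bounded $r$ this gives
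\begin{equation}
\|A_{x+r}/A_x-1\|_*\le C\epsilon,\qquad\|s/\rho\|_*\le C .
\label{eq:slow}
\end{equation}

Let $X_x$, attached to the bond $(x,x+1)$, be the periodic solution of $X_x-X_{x-1}=1-\rho_x^{\rm c}$ that is odd under reflection about $x_j$. Then $|X_x|\le L$ and $\|\nabla^kX\|_\infty\le CL\ell^{-k}$. The current $\mathcal J=sX/t_0$ therefore satisfies
\begin{equation}
\partial_t\rho_x=\mathcal J_{x-1}-\mathcal J_x,\qquad\|\mathcal J/\rho\|_*\le C\epsilon\Gamma_0 .
\label{eq:cont}
\end{equation}

\subsection{The phase and the detunings}

Near $q=0$, the ratio $[E(q)-E(0)]/(1-\cos q)$ is a real power series in $1-\cos q$. Its constant term is negative by Eq.~(\ref{eq:mass}). We truncate the series at degree $d$ and subtract a large multiple of $(1-\cos q)^d$. This gives a trigonometric polynomial $D(q)$ that is negative for all real $q$.

The function $e(q)=(1-\cos q)D(q)$ is the symbol of a real symmetric hopping $e_r$ of bounded range, and for real $q$
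\begin{equation}
|E(q)-E(0)-e(q)|\le C\Gamma_0|e^{iq}-1|^d .
\label{eq:symbol}
\end{equation}

We look for $\chi=Ae^{i\phi}$, with $\kappa=\nabla\phi$, that carries the current $\mathcal J$ under this hopping:
\begin{equation}
\mathcal J_x=-2\sum_{y\le x<z}e_{z-y}A_yA_z\sin(\kappa_y+\dots+\kappa_{z-1}).
\label{eq:current}
\end{equation}
Divide by $\rho_x$. If the amplitude ratios are replaced by one and the sine by its argument, the right side becomes a convolution of $\kappa$. Its symbol is
\[
-2\sum_{r\ge1}e_r\frac{1-\cos rq}{1-\cos q}=D(q).
\]
The inverse convolution has a summable kernel, so its norm for $\|\cdot\|_*$ is at most $C/\Gamma_0$.

Call the remainder $\mathcal N(\kappa)$. It vanishes at $\kappa=0$. By Eq.~(\ref{eq:slow}), its Lipschitz constant is $O(\epsilon\Gamma_0)$ on any ball of radius $O(\epsilon)$. The map $\kappa\mapsto D^{-1}[\mathcal J/\rho-\mathcal N(\kappa)]$ is therefore a contraction of such a ball. Its unique fixed point is real, smooth in $t$, and satisfies $\|\kappa\|_*\le C\epsilon$. By uniqueness, $\kappa$ is odd like $\mathcal J$. It thus sums to zero over a period, and $\phi$ is periodic.

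The ramp is the real pattern
\begin{equation}
V_x(t)=-\partial_t\phi_x-\mathrm{Re}\,[(e\chi)_x/\chi_x]-E(0).
\end{equation}
Equations~(\ref{eq:cont}) and (\ref{eq:current}) give $\partial_t\rho=2\,\mathrm{Im}(\bar\chi\,e\chi)$. Hence $i\partial_t\chi=[e+E(0)+V]\chi$ exactly. Two additional pulses of strength at most $\Delta$ imprint the phase $\phi(0)$ before the ramp and remove $\phi(\tau)$ after it. Each costs an error $Cn\Gamma_0/\Delta$.

\subsection{Error for one excitation}

We have $\nabla\chi=\omega\chi$ with $\|\omega\|_*\le C\epsilon$. By induction, $|\nabla^d\chi|\le C\epsilon^dA$. By Eq.~(\ref{eq:symbol}) and Parseval's identity, the root mean square of $(i\partial_t-\tilde H-V)\chi$ over a period is at most $C\Gamma_0/N$.

Now multiply $\chi$ site by site by a unit vector $u\in\cU_Q$. By Eq.~(\ref{eq:smooth}),
\[
|[\tilde H(u\chi)]_x-u_x(\tilde H\chi)_x|\le\frac{C\|\chi\|_\infty}{N^{3/2}}\sum_{r\ge1}|h(r)|\min(r,N)\le\frac{C\Gamma_0\sqrt L\,\ln N}{N^{3/2}} .
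\]
On the finite chain we obtain
\begin{equation}
\|(i\partial_t-\tilde H-V)(u\chi)\|\le\frac{C\Gamma_0\sqrt L\,\ln N}{N},\qquad\|u\chi\|^2=1+O(L/N).
\label{eq:one}
\end{equation}
The second estimate holds because $\rho$ has mean one on each period, over which $|u|^2$ varies by $O(L/N^2)$.

\subsection{Error due to collisions}

Let $\varphi$ be a normalized state of $k\le n$ bosons in $\cU_Q$, and let $\Phi=\chi(x_1)\cdots\chi(x_k)\varphi$. In this subsection, $x_i$ denotes the position of particle $i$. The trial state $P\Phi$ satisfies
\[
(i\partial_t-\cH)P\Phi=P(i\partial_t-\cH_b)\Phi+P\cH_b(1-P)\Phi .
\]
By Eq.~(\ref{eq:one}), the first term has norm at most $Cn\Gamma_0\sqrt L\,(\ln N)/N$. At distinct positions, the second term equals $\sum_{i\ne j}\tilde H_{x_ix_j}\Phi(x_i\to x_j)$, where the argument $x_i$ has been replaced by $x_j$. By the Cauchy--Schwarz inequality, its squared norm is at most
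\[
\sum_{x_1,\dots,x_k}\ \sum_{i\ne j}\ \sum_{i'\ne j'}|H_{x_ix_j}|\,|H_{x_{i'}x_{j'}}|\,|\Phi(x_i\to x_j)|^2 .
\]

Let $\nu=L/N$. Evaluation of $u\chi$ at a site is a linear form on $\cU_Q$ of squared norm at most $C\nu$. If we fix $r\le4$ arguments of $|\Phi|^2$ and sum over the others, we therefore get at most $C\nu^r(1+CL/N)^k\le C\nu^r$.

The two pairs above involve $r=2$, $3$ or $4$ distinct particles, chosen in at most $Cn^r$ ways. The sum of the two couplings over the positions of these particles is at most $K^2N$ for $r=2,3$, and $K^2N^2$ for $r=4$. Since $nL\le\sqrt N$,
\[
\|P\cH_b(1-P)\Phi\|^2\le CK^2(n^2N\nu^2+n^3N\nu^3+n^4N^2\nu^4)\le C\Gamma_0^2\,\frac{n^2L^2}{N}.
\]

These bounds extend by orthogonality to superpositions of different $k$. Also $\|\Psi-P\varphi\|\le Cn^2/N$, by the union bound on doubly occupied sites. Let $U_{\rm w}$ be the no-jump propagator of the ramp with its two phase pulses. Let $\Phi_{\rm f}$ have components $PA(x_1)\cdots A(x_k)\varphi$, with $A$ taken at $t=\tau$. Equation~(\ref{eq:duhamel}) gives
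\begin{equation}
\|U_{\rm w}\Psi-\Phi_{\rm f}\|\le CnL^{5/2}/\sqrt N\le CN^{-\gamma/6}.
\label{eq:write}
\end{equation}

\subsection{Storage and retrieval}

At $t=\tau$, in the cell centered at $x_j$,
\[
|A-A_0g(x-x_j)|^2\le|\rho-A_0^2g(x-x_j)^2|\le CLN^{-4}.
\]
With Eq.~(\ref{eq:smooth}), this shows that the space $A\,\cU_Q$ has $w_1\le CL^2/N^2$ and $w_2\le CL/N$. By Eqs.~(\ref{eq:w}) and (\ref{eq:one}), $\Phi_{\rm f}$ is within $Cn\sqrt{L/N}$ of a unit vector of $\cC$. Result~1 then gives $\|U_{\rm s}\Phi_{\rm f}-\Phi_{\rm f}\|\le CN^{-\gamma/6}$, where $U_{\rm s}$ is the storage propagator and $\Gamma_0T\le\exp(N^{\gamma/4})$.

At each time, $\cH$ is a symmetric matrix in the basis of atomic configurations. The same detunings applied in reverse order therefore produce the transpose $U_{\rm w}^{\mathsf T}$. With a bar denoting complex conjugation,
\[
\langle\Psi|U_{\rm w}^{\mathsf T}U_{\rm s}U_{\rm w}|\Psi\rangle=\big\langle\overline{U_{\rm w}\bar\Psi}\,\big|\,U_{\rm s}U_{\rm w}\Psi\big\rangle .
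\]
The state $\bar\Psi$ is also an admissible input, and $A$ is real. By Eq.~(\ref{eq:write}), both vectors on the right are within $CN^{-\gamma/6}$ of $\Phi_{\rm f}$. The amplitude is thus $1+O(N^{-\gamma/6})$, which proves Result~2(c).

\section{Unavoidable emission}
\label{app:limit}

We remove the detunings by passing to a rotating frame for each atom. The matrices $H$ and $\Gamma$ then acquire time-dependent phases. Their diagonals, the moduli of their entries and the spectrum of $\Gamma$ are unchanged, and we use nothing else about them.

Write $\ket k=\ket{k,u}$, $\psi_k=U(t)\ket k$ and $p=\|\psi_n\|^2$. A jump lowers the excitation number for good, so $F\le p(t)$ for all $t\le T$. Since $\Gamma^2\le2K\Gamma$,
\begin{equation}
-\dot p=\sum_{m,l}\Gamma_{ml}\langle\sigma_m\psi_n|\sigma_l\psi_n\rangle\ge\frac{1}{2K}\sum_my_m^2,
\qquad y_m=\Big\|\sum_l\Gamma_{ml}\sigma_l\psi_n\Big\| .
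\label{eq:rate}
\end{equation}
The idea is that the amplitudes in $y_m$ cannot cancel both when atom $m$ can contribute and when it already holds another excitation.

\subsection{Propagation of one- and two-body amplitudes}

If $n\mu>1/2$, the first alternative in Eq.~(\ref{eq:lower}) holds. We thus assume $\beta=\sqrt{2n\mu}\le1$, and take $t\le1/\Gamma_0$.

The Fock states satisfy $\sigma_l\ket k=r_ku_l(1-\hat n_l)\ket{k-1}$ for some $r_k>0$. Summing the squared norms gives
\[
k=r_k^2\Big(1-\sum_l|u_l|^2\bra{k-1}\hat n_l\ket{k-1}\Big).
\]
For $k\le n$ it follows that $k\le r_k^2\le2k$ and $\|\hat n_l\ket k\|\le r_k|u_l|\le\beta$.

Next, $[\sigma_l,\cH]=H_{ll}\sigma_l+\sum_{j\ne l}H_{lj}(1-2\hat n_l)\sigma_j$. For any state $\psi$ and $m\ne l$, this implies
\begin{align*}
\|[\sigma_l,\cH]\psi\|&\le\sum_j|H_{lj}|\,\|\sigma_j\psi\|,\\
\|[\sigma_m\sigma_l,\cH]\psi\|&\le\sum_j\big(|H_{mj}|\,\|\sigma_j\sigma_l\psi\|+|H_{lj}|\,\|\sigma_m\sigma_j\psi\|\big).
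\end{align*}
For $O=\sigma_l$ or $\sigma_m\sigma_l$, Eq.~(\ref{eq:duhamel}) gives
\begin{equation}
\|O\psi_k-UO\ket k\|\le\int_0^t\|[O,\cH]\psi_k\|\,dt' .
\label{eq:comm}
\end{equation}
Let $|H|$ and $|u|$ denote entrywise moduli, and let $v=e^{t|H|}|u|$. Iterating these integral inequalities gives $\|\sigma_l\psi_k\|\le r_kv_l$ and $\|\sigma_m\sigma_l\psi_n\|\le r_nr_{n-1}v_mv_l$. We insert these bounds in Eq.~(\ref{eq:comm}), and drop each factor $1-\hat n_l$ at a cost $\beta$:
\begin{align}
\|\sigma_l\psi_k-r_ku_l\psi_{k-1}\|&\le r_k\delta_l,&\delta_l&=v_l-|u_l|+\beta|u_l|,
\label{eq:d1}\\
\|\sigma_m\sigma_l\psi_n-r_nr_{n-1}u_mu_l\psi_{n-2}\|&\le r_nr_{n-1}\delta_{ml},&\delta_{ml}&=v_mv_l-|u_mu_l|+2\beta|u_mu_l| .
\label{eq:d2}
\end{align}
The second line holds for $m\ne l$.

The row and column sums of $|H|$ are at most $K$. Hence $\|v-|u|\|\le(e^{Kt}-1)\|u\|$ in both the $2$-norm and the $4$-norm. Set $\lambda=\Gamma_0t+\beta$, and take the $2$-norm of Eq.~(\ref{eq:d1}) over $l$. Since $\sum_l\|\sigma_l\psi_k\|^2=k\|\psi_k\|^2$, we get $\|\psi_{k-1}\|\ge\|\psi_k\|/\sqrt2-C\lambda$. Therefore
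\begin{equation}
\zeta\equiv\min(\|\psi_{n-1}\|,\|\psi_{n-2}\|)\ge\sqrt p/2-C\lambda .
\label{eq:zeta}
\end{equation}

\subsection{Lower bound on the emission rate}

Let $z_m=\sum_l\Gamma_{ml}u_l$. Equation~(\ref{eq:d1}) gives
\[
r_n|z_m|\,\zeta\le y_m+r_n\sum_l|\Gamma_{ml}|\delta_l .
\]
Now apply the contraction $\sigma_m$ to the vector that defines $y_m$. The term $l=m$ vanishes, and Eq.~(\ref{eq:d2}) gives
\[
r_nr_{n-1}|u_m|\,|z_m-\Gamma_0u_m|\,\zeta\le y_m+r_nr_{n-1}\sum_l|\Gamma_{ml}|\delta_{ml}.
\]
We multiply the first inequality by $r_{n-1}|u_m|\le1$ and add the second. The triangle inequality eliminates $z_m$, which contains the unknown phases:
\[
2y_m\ge r_nr_{n-1}\Big[\Gamma_0|u_m|^2\zeta-\sum_l|\Gamma_{ml}|\big(|u_m|\delta_l+\delta_{ml}\big)\Big].
\]
Write $v_mv_l-|u_mu_l|=(v_m-|u_m|)v_l+|u_m|(v_l-|u_l|)$ and use $|\Gamma_{ml}|\le2|H_{ml}|$. By H\"older's inequality, the sum over $l$ has $2$-norm in $m$ at most $C\Gamma_0\lambda\|u\|_4^2$. With Eqs.~(\ref{eq:rate}) and (\ref{eq:zeta}) we obtain, for some constant $C_1\ge1$,
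\begin{equation}
-\dot p\ge c\,\Gamma_0\,n^2\|u\|_4^4\,\big[\sqrt p-C_1(\Gamma_0t+\beta)\big]_+^2 .
\end{equation}
Let $C_2=32C_1^2$. If $F>C_2n\mu$, the bracket is at least $\sqrt F/2$ up to $\Gamma_0t=\sqrt F/(4C_1)$. Integrating over this interval, and using $\|u\|_4^4\ge1/N$, proves Result~3(a).

\subsection{Arbitrary modes}

Suppose first that $\mu\le1/(4C_2)$. Apply part (a) to the Fock state with $k=\min(n,\lfloor1/(2C_2\mu)\rfloor)\ge2$ excitations. Either $F\le1/2$, or $1-F\ge ck^2\|u\|_4^4$. Since $\|u\|_4^4\ge\max(1/N,\mu^2)$, both cases give Result~3(b).

If $\mu>1/(4C_2)$, we use the state $\ket2$, for which $r_2^2=2/(1-\|u\|_4^4)\ge2/(1-\mu^2)$. Let $\pi_m=|u_m|^2$, let $\mathbf e_m$ be the unit vector on site $m$, and let $\|x\|_\Gamma^2=x^\dagger\Gamma x$. Equation~(\ref{eq:Gk}) implies $\Gamma_1\equiv\sup_{r\ge1}|2\,\mathrm{Im}\,h(r)|<\Gamma_0$. A second moment is at least the variance, so for any phases the emission rate of $\ket2$ is
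\begin{align*}
r_2^2\sum_m\pi_m\|u-u_m\mathbf e_m\|_\Gamma^2
&\ge\frac{r_2^2}{2}\sum_{m\ne l}\pi_m\pi_l\,\|u_m\mathbf e_m-u_l\mathbf e_l\|_\Gamma^2\\
&\ge r_2^2(\Gamma_0-\Gamma_1)\sum_m\pi_m^2(1-\pi_m)\ \ge\ (\Gamma_0-\Gamma_1)\mu^2 .
\end{align*}
In the rotating frame, $\|\psi_2-\ket2\|\le2Kt$. The rate therefore stays above $c\Gamma_0$ for a time $c/\Gamma_0$, and $1-F\ge c$. This completes Result~3(b).

\subsection{Longest storage time}

Let $x\in\mathbb C^N$ be a unit vector and $\hat x(k)=\sum_mx_me^{-ikm}$. The Tur\'an--Nazarov inequality~\cite{nazarov} states that, for any set $Y\subset[-\pi,\pi]$ of measure $|Y|>0$,
\[
\sum_m|x_m|\le(C/|Y|)^{N-1}\sup_Y|\hat x| ,
\]
with an absolute constant $C$.

By Eq.~(\ref{eq:Gk}) and Markov's inequality, $|\hat x|^2\le C\,x^\dagger\Gamma x/\Gamma_0$ on at least half of $[-\theta/2,\theta/2]$. Taking this set as $Y$ gives $\Gamma\ge\Gamma_0e^{-CN}$. Hence $-\dot p\ge\Gamma_0e^{-CN}p$ in every excited manifold, which proves Result~3(c).

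\end{document}
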